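\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newcommand{\ed}{\gamma^{\infty}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FL}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\mv}[3]{\texttt{#1},\ $#2$,\ $#3$}

\begin{document}

\title{Eternal domination of grids:\\ A constant number of extra guards suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In eternal domination, a team of guards occupies distinct vertices of a graph $G$. In each round an attacker names an unoccupied vertex, and then every guard may move to a neighbor. The guards win if they can always move so as to occupy the named vertex.

Let $\ed(G)$ be the least number of guards that can win; it is at least the domination number $\gamma(G)$. It has been conjectured that on large grids the two numbers differ by at most a constant. For the $m$-by-$n$ grid $G_{m,n}$, Lamprou, Martin, and Schewe bounded the difference by $O(m+n)$. We prove the conjecture: $\ed(G_{m,n})\le\gamma(G_{m,n})+1200$ whenever $m,n\ge16$.
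\end{abstract}

\section{Introduction}

A team of \emph{guards} defends a graph $G$ against an \emph{attacker}. Initially the guards occupy distinct vertices. In each round the attacker names an unoccupied vertex, and then each guard stays or moves to a neighbor. The guards must finish the round on distinct vertices, one of which is the named vertex. They win if they can do this in every round of an infinite game.

Let $\ed(G)$ be the least number of guards that can win. This is the ``all guards move'' model of eternal domination, introduced by Goddard, Hedetniemi, and Hedetniemi~\cite{GHH}; the parameter is often written $\gamma_m^\infty(G)$. The guards must always occupy a dominating set. On the other hand, $V(G)$ can be partitioned into $\gamma(G)$ stars, and two guards can defend a star by keeping one of them at its center. Hence
\[
\gamma(G)\le\ed(G)\le2\gamma(G).
\]

Much of the work on this game concerns the grid $G_{m,n}$, the cartesian product of paths with $m$ and $n$ vertices. Its domination number is known. Chang~\cite{Ch} gave the construction, and Gon\c{c}alves, Pinlou, Rao, and Thomass\'e~\cite{GPRT} gave the matching lower bound:
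\begin{equation}\label{dom}
\gamma(G_{m,n})=\FL{\frac{(m+2)(n+2)}5}-4\qquad\text{for }m,n\ge16.
\end{equation}
Eternal domination of grids with two, three, four, and five rows was studied in~\cite{GKM}, \cite{FMB}, \cite{BFM}, and~\cite{BB}. On narrow grids, having to move can be costly. For example, $\ed(G_{2,n})=\lceil2n/3\rceil$, while $\gamma(G_{2,n})$ is about $n/2$. For large grids, a conjecture recorded in the survey of Klostermeyer and Mynhardt~\cite{KM} asserts that $\ed$ exceeds $\gamma$ by at most an absolute constant.

Lamprou, Martin, and Schewe~\cite{LMS} proved $\ed(G_{m,n})\le mn/5+O(m+n)$. Their guards alternate between the two mirror-image families of perfect dominating sets of the infinite grid, and a linear number of additional guards takes care of the boundary. We know of no later improvement in the order of the error term. Related results for strong grids and higher dimensions appear in~\cite{MNP}.

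In this paper we prove the conjecture, by showing that
\[
\gamma(G_{m,n})\le\ed(G_{m,n})\le\gamma(G_{m,n})+1200\qquad\text{for }m,n\ge16.
\]
We have not tried to make the constant small.

In Section~\ref{borders} we recall the alternation of~\cite{LMS}, which we use unchanged in the interior. We then give moves for the two outermost rows on each side that need no more guards per unit length than a smallest dominating set has. These moves carry guards along the sides, so the attacker may try to drain one corner into another.

Section~\ref{pairs} contains the main estimate. Each side can push its guards clockwise or counterclockwise. When two sides push in opposite directions, the attacker can move the difference of their flows against them by only a bounded amount. The most delicate case occurs when $m$ or $n$ is congruent to $1$ modulo $5$. In Section~\ref{corners} we use this estimate to keep the four flows nearly equal, and we show that a bounded supply of guards at each corner then absorbs all fluctuations.

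The presentation of the proof follows the work of Butterfield, Cranston, Puleo, West, and Zamani~\cite{BCPWZ} on the game of Revolutionaries and Spies. They define \emph{stable positions} and restore stability after each move by the opponent. On webbed trees they do so by playing local games with imagined players on small pieces of the graph, each real player taking part in only one of these games. A formula for the number of spies in each subtree makes the local responses fit together. We use nine local games: the interior, the four sides, and the four corners. Our pieces lie around a cycle, and the number of guards passing from one to the next is not determined by the position. Steering that number is the new part of the argument.

Two questions remain. We do not know the largest value of $\ed(G_{m,n})-\gamma(G_{m,n})$ for $m,n\ge16$, which is probably far below our bound. We also do not know for which $m<16$ this difference is bounded as $n$ grows.

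\section{Lattices and Borders}\label{borders}

The vertex set of $G_{m,n}$ is $[1,n]\times[1,m]$, where brackets denote intervals of integers. Until Corollary~\ref{main} we assume $m\ge14$ and $n\ge74$. All congruences are modulo $5$. We first describe the play of an imagined team, which the real guards will copy everywhere except near the corners.

\begin{defin}
For $\tau\in\{1,-1\}$ and $p\in\ZZ_5$, the set $\Lambda(\tau,p)=\{(x,y)\in\ZZ^2\colon x+2\tau y\equiv p\}$ is a \emph{lattice} with \emph{sign} $\tau$. Two lattices with opposite signs meet in exactly one residue class of points, and any point in that class is a \emph{pivot}. A \emph{switch} from one of these lattices to the other moves each point of the first to the point of the second in its closed neighborhood.
\end{defin}

Every closed neighborhood in $\ZZ^2$ contains exactly one point of each lattice, so a switch is well defined and is a bijection. Every point lies in exactly one lattice with each sign. Translations and rotations by right angles preserve the sign of a lattice, and the reflection $x\mapsto-x$ changes it.

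\begin{lem}\label{switch}
Consider a switch with pivot $(x_0,y_0)$ from a lattice with sign $\tau$.

{\rm(a)} Points in rows congruent to $y_0-1$ move by $(\tau,0)$, and points in rows congruent to $y_0+1$ move by $(-\tau,0)$. No other points move horizontally.

{\rm(b)} Points cross between rows $y$ and $y+1$ only when $y\equiv y_0+2$. In that case, any five consecutive columns include exactly one with an upward crossing and exactly one other with a downward crossing. The analogous statement holds for crossings between columns $x$ and $x+1$, with $x\equiv x_0+2$.

{\rm(c)} The point $(x_0+2,y_0+2)$ is in neither lattice.
\end{lem}
\begin{proof}
Translate the pivot to the origin. Modulo $5$, the origin stays, and the other moves are
\[
(2\tau,-1)\to(3\tau,-1),\quad(-2\tau,1)\to(-3\tau,1),\quad(\tau,2)\to(\tau,3),\quad(-\tau,3)\to(-\tau,2).
\]
All three claims can be read from this list.
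\end{proof}

Give each side of the grid its own \emph{frame} of coordinates, obtained by a rotation and a translation, in which that side is row $1$ and the grid lies above it. In each frame, moving right along row $1$ is moving counterclockwise around the grid. The \emph{index} of a switch on a side is the row of the pivot in the frame of that side, taken modulo $5$. Thus the indices on the bottom, top, left, and right are
\begin{equation}\label{indices}
y_0,\qquad m+1-y_0,\qquad x_0,\qquad n+1-x_0.
\end{equation}

\begin{defin}\label{shapes}
A \emph{border} is a set of points in rows $1$ and $2$ of a frame that repeats with period $5$. The borders allowed with $\Lambda(\tau,0)$ have the following \emph{shapes}, where $i\in\{-1,0,1\}$ and we list one period:
\[
\begin{array}{lll}
\tau=1\colon & A_i=\{(i,1),(3,1),(1,2)\}, & B=\{(4,1),(2,2),(1,2)\};\\[2pt]
\tau=-1\colon & A'_i=\{(i,1),(2,1),(4,2)\}, & B'=\{(1,1),(3,2),(4,2)\}.
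\end{array}
\]
With $\Lambda(\tau,p)$, we translate these sets to the right by $p$.
\end{defin}

The shapes $A_i$ and $A_i'$ consist of the lattice points in rows $1$ and $2$ and one more point, which stands in for the lattice point $(0,0)$ outside the grid. With $i=0$, this is how Chang's dominating sets look along a side. The shapes $B$ and $B'$ contain the lattice points in row $2$ but not those in row $1$. The reflection $x\mapsto-x$ exchanges $A_i$ with $A'_{-i}$ and $B$ with $B'$.

Table~\ref{moves} tells the guards of a border how to move during a switch with index $e$. Translate so that the old lattice is $\Lambda(\tau,0)$. The new lattice is then $\Lambda(-\tau,\tau e)$, so the new shape is translated by $\tau e$. Each entry first gives the moves of the three guards (right, left, up, down, or stay), in the order of Definition~\ref{shapes}. It then gives the new shape and the \emph{gain}, which is defined by
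\[
g=\begin{cases}\#\texttt{R}-\#\texttt{L}-\tau&\text{if }e\in\{2,3\},\\ \#\texttt{R}-\#\texttt{L}&\text{otherwise.}\end{cases}
\]

\begin{table}[hbt]
\centering
\caption{Moves of a border}\label{moves}
\smallskip
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|l|l|l|l|l}
Shape & $e=0$ & $e=1$ & $e=2$ & $e=3$ & $e=4$\\ \hline
$A_{-1}$ & \mv{RLU}{A'_0}{0} & \mv{RSL}{A'_{-1}}{0} & \mv{SSS}{A'_1}{-1} & \mv{RRR}{A'_1}{2} & \mv{RUD}{A'_1}{1}\\
$A_0$ & \mv{RLU}{A'_1}{0} & \mv{RSL}{A'_0}{0} & \mv{RRS}{A'_{-1}}{1} & \mv{SRR}{A'_1}{1} & \mv{SUD}{A'_1}{0}\\
$A_1$ & \mv{RRU}{A'_{-1}}{2} & \mv{RSL}{A'_1}{0} & \mv{RRS}{A'_0}{1} & \mv{LRR}{A'_1}{0} & \mv{LUD}{A'_1}{-1}\\
$A_1^*$ & \mv{RRU}{A'_{-1}}{2} & \mv{RSL}{A'_1}{0} & \mv{RRS}{A'_0}{1} & \mv{LRR}{A'_1}{0} & \mv{LUR}{B'}{0}\\
$B$ & \mv{RDU}{A'_0}{1} & \mv{LDL}{A'_1}{-2} & \mv{SDS}{A'_0}{-1} & \mv{RDR}{A'_{-1}}{1} & \mv{RRD}{A'_1}{2}\\ \hline
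$A'_{-1}$ & \mv{RRU}{A_0}{2} & \mv{RSR}{A_1}{2} & \mv{SLS}{A_1}{0} & \mv{RRL}{A_1^*}{2} & \mv{RUD}{A_{-1}}{1}\\
$A'_0$ & \mv{RRU}{A_1}{2} & \mv{SSR}{A_1}{1} & \mv{RRS}{A_0}{3} & \mv{SRL}{A_1^*}{1} & \mv{RUD}{A_0}{1}\\
$A'_1$ & \mv{SRU}{A_1}{1} & \mv{RRR}{A_{-1}}{3} & \mv{SRS}{A_0}{2} & \mv{LRL}{A_1^*}{0} & \mv{RUD}{A_1^*}{1}\\
$B'$ & \mv{SDU}{A_1}{0} & \mv{RDR}{A_{-1}}{2} & \mv{SDS}{A_0}{1} & \mv{SSS}{B}{1} & \mv{RLD}{A_1^*}{0}\\ \hline
$B'$ (diversion) & \mv{LDU}{A_0}{-1} & & & &
\end{tabular}
\end{table}

When $e=0$, the third guard moves up to row $3$, and the new lattice point in row $2$ is filled from row $3$, exactly as in the switch. For other $e$, no guard passes between rows $2$ and $3$, either in the table or in the switch. Hence the table is compatible with performing the switch in all higher rows. Each entry is checked by moving three points. For example, from $A_1$ with $e=4$, the guards at $(1,1),(3,1),(1,2)$ go to $(0,1),(3,2),(1,1)$, and this set is $A_1'$ translated by $4$.

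The symbol $A_1^*$ denotes the shape $A_1$ with a mark. A side is \emph{special} if the number of rows of the grid in its frame is congruent to $1$. On a side that is not special we ignore the marks, so $B$ and $B'$ never arise there.

In each round, each side is in one of two modes. A \emph{forward} side uses Table~\ref{moves} as it stands. A \emph{backward} side uses it after the reflection $x\mapsto-x$, which does not affect the index. When we name the shape of a backward side, we mean the shape seen after the reflection. A side loses its mark when it changes mode. The \emph{flow} of a side in a round is $g$ if the side is forward and $-g$ if it is backward. We will choose the modes in Section~\ref{corners}; until then they are arbitrary.

\begin{defin}\label{pattern}
A \emph{pattern} is determined by a lattice and a border for each side. It consists of the borders within the two outermost rows on each side and the lattice in the rest of the grid; the four $2$-by-$2$ corner squares are left out. The imagined team occupies a pattern, initially one with sign $1$ and all shapes $A_0$ in the unreflected frames.

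When a vertex $v$ is attacked, the imagined team switches to the lattice of opposite sign that contains $v$, and each border follows Table~\ref{moves}. There is one exception. Suppose that $v$ is outside the corner squares, that it lies in row $1$ of a side with shape $B'$, and that the switch would have index $3$ on that side. The team then makes the switch having index $0$ on that side, and that border uses the last line of the table. We call this a \emph{diversion}.
\end{defin}

Imagined guards may vanish into the corner squares or emerge from them. Everywhere else, the moves just described take the old pattern to the new one.

\begin{lem}\label{answer}
If the attacked vertex $v$ is outside the corner squares and is not in the old pattern, then it is in the new pattern.
\end{lem}
\begin{proof}
The only points of the new lattice outside the corner squares that the new pattern can miss lie in row $1$ of a side whose new shape is $B'$ or $B$. The shape $B'$ arises only from $A_1^*$ with index $4$. The new lattice then meets row $1$ in the translates of $(1,1)$, which belong to the old border, so $v$ is not among them. The shape $B$ arises only from $B'$ with index $3$. If $v$ lies in row $1$ of that side, then $v$ is a translate of $(0,1)$, and a diversion occurs instead. The diversion produces $A_0$, which contains $v$.
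\end{proof}

The next lemma explains the definition of the gain.

\begin{lem}\label{flux}
Fix a round and a side. Let $h$ be the flow of that side, and let $\tau$ be the sign of the old lattice. In the frame of the side, move the periodic border by its rule and all higher rows by the switch. Let $f(X,Y)$ be the net number of guards passing from column $X$ to column $X+1$ in rows $1,\ldots,Y$. Summing $f(X,Y)$ over five consecutive values of $X$ and over $2\le Y\le6$ yields $5h+2\tau$.
\end{lem}
\begin{proof}
Reflection negates $f$, $h$, and $\tau$, so we may assume that the side is forward. Rows $1$ and $2$ contribute $5(\#\texttt{R}-\#\texttt{L})$. By Lemma~\ref{switch}(a), a row $y$ with $3\le y\le6$ contributes $(7-y)\tau$ if $y\equiv e-1$, contributes $-(7-y)\tau$ if $y\equiv e+1$, and otherwise contributes nothing. For $e=0,1,2,3,4$, these rows contribute a total of $2\tau,2\tau,-3\tau,-3\tau,2\tau$, respectively.
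\end{proof}

\section{Pairs of Sides}\label{pairs}

A flow that is the same on all four sides only circulates guards around the grid. A corner fills or empties when the flows on its two sides differ, so it is the differences that we must control.

Throughout this section, fix two sides and an interval of rounds during which one of them is forward and the other is backward. Let $T$ be the sum of the gains of both sides over the interval. Equivalently, $T$ is the total flow of the forward side minus that of the backward side. We will prove $T\ge-11$.

Because one side is reflected, in each round exactly one of the two starts from an unprimed shape. Let $a_t$ be its index in round $t$, and let $b_t$ be the index of the other side. The two sides exchange these roles every round.

We use two potential functions $\psi$ and $\phi$ on the shapes, given in Table~\ref{pots}, together with the weights
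\[
(w(0),\ldots,w(4))=(2,0,1,0,-3),\qquad(w'(0),\ldots,w'(4))=(3,5,4,0,3).
\]
For a move with index $e$ and gain $g$, define its \emph{surplus} $s$ and its \emph{adjusted gain} $r$ by
\begin{align*}
s&=3g+\psi(\text{new shape})-\psi(\text{old shape})-\begin{cases}w(e)&\text{if the old shape is unprimed},\\ w'(e)&\text{if the old shape is primed},\end{cases}\\
r&=g+\phi(\text{new shape})-\phi(\text{old shape}).
\end{align*}
Table~\ref{pots} lists these values, computed directly from Table~\ref{moves}. The surplus is nonnegative except in a diversion.

\begin{table}[hbt]
\centering
\caption{Potentials, surpluses, and adjusted gains}\label{pots}
\smallskip
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|r|rrrrr|r|rrrrr}
Shape & $\psi$ & \multicolumn{5}{c|}{$s$ for $e=0,\ldots,4$} & $\phi$ & \multicolumn{5}{c}{$r$ for $e=0,\ldots,4$}\\ \hline
$A_{-1}$ & $-4$ & 0&0&0&10&10 & $-1$ & 2&0&0&3&2\\
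$A_0$ & $-2$ & 0&0&0&5&5 & 0 & 0&1&0&1&0\\
$A_1$ & 0 & 0&0&0&0&0 & $-1$ & 2&1&3&1&0\\
$A_1^*$ & 0 & 0&0&0&0&0 & 0 & 1&0&2&0&0\\
$B$ & $-6$ & 5&0&0&5&15 & $-1$ & 3&$-1$&1&1&3\\ \hline
$A'_{-1}$ & $-4$ & 5&5&0&10&0 & $-1$ & 3&2&0&3&1\\
$A'_0$ & $-2$ & 5&0&5&5&0 & 1 & 0&$-1$&2&0&0\\
$A'_1$ & 0 & 0&0&0&0&0 & 0 & 0&2&2&0&1\\
$B'$ & $-3$ & 0&0&0&0&0 & 0 & $-1$&1&1&0&0\\ \hline
$B'$ (diversion) & & $-5$&&&& & & $-1$&&&&
\end{tabular}
\end{table}

Since $-6\le\psi\le0$, summing the definition of $s$ over all moves of the two sides yields
\begin{equation}\label{sum}
3T\ge\sum_t\bigl(w(a_t)+w'(b_t)\bigr)+\sum s-12.
\end{equation}

\begin{lem}\label{opp}
If the two sides are opposite and are not special, then $T\ge-4$.
\end{lem}
\begin{proof}
By~\eqref{indices}, $a_t+b_t\not\equiv2$, so $(a_t,b_t)\ne(4,3)$. Every other pair $(a,b)$ satisfies $w(a)+w'(b)\ge0$. Neither side has a diversion, so~\eqref{sum} yields $3T\ge-12$.
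\end{proof}

On special opposite sides the attacker can force $(a_t,b_t)=(4,3)$ in every round. Without $B$ and $B'$, the two sides would then lose $1$ per round. This is the reason for the marks and the diversions.

\begin{lem}\label{special}
If the two sides are opposite and are special, then $T\ge-6$.
\end{lem}
\begin{proof}
Now $a_t+b_t\equiv2$ in every round. The \emph{value} of a round is the sum of its two adjusted gains. Since $|\phi|\le1$, it suffices to show that the values sum to at least $-2$. The first round has value at least $-2$. In a later round $t$, a negative adjusted gain arises in only three ways.

{\bf Case 1:} {\it One side moves from $B$ with index $1$.} That side had index $3$ in round $t-1$. Hence the other side had index $4$ and reached $A_1'$ or $B'$. Its index now is $1$, so its adjusted gain is at least $1$.

{\bf Case 2:} {\it One side moves from $B'$ with index $0$, possibly in a diversion.} That side had index $4$ in round $t-1$. Hence the other side had index $3$ and reached $A_1^*$ or $B$. Its index now is $2$, so its adjusted gain is at least $1$.

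{\bf Case 3:} {\it One side moves from $A_0'$ with index $1$.} That side had index $0$, $1$, or $2$ in round $t-1$. Hence the other side had index $2$, $1$, or $0$ and reached $A_1$, $A_0$, or $A_{-1}$. Its index now is $1$. From $A_1$ or $A_0$, its adjusted gain is $1$. From $A_{-1}$ its adjusted gain is $0$, and round $t$ has value $-1$. In that event both indices in round $t-1$ were $1$, one side moved from $A_0$, and the other moved from $A_1'$ or $B'$. Thus round $t-1$ has value at least $2$.

Every round after the first therefore has nonnegative value, or has value $-1$ and immediately follows a round with value at least $2$.
\end{proof}

For adjacent sides the pair $(4,3)$ can occur, but it cannot be repeated freely.

\begin{lem}\label{adj}
If the two sides are adjacent, then $T\ge-11$.
\end{lem}
\begin{proof}
The pivots of two consecutive switches lie in a common lattice, and the sign of that lattice alternates. By~\eqref{indices}, the change in the index on one side is therefore congruent to $\pm2$ times the change on the other, with alternating sign. The two sides also alternate roles, and $2\cdot(-2)\equiv1$. Hence there is a fixed $\lambda\in\{2,-2\}$ such that
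\begin{equation}\label{rec}
a_{t+1}-b_t\equiv\lambda(b_{t+1}-a_t)\qquad\text{for all }t.
\end{equation}
Define $d$ on $\ZZ_5$ by $(d(0),\ldots,d(4))=(0,0,1,3,1)$, and let
\[
\rho(a,b)=w(a)+w'(b)+d(a-2b)-d(b-2a).
\]
The values of $\rho$ are as follows.
\[
\begin{array}{c|ccccc}
 &b=0&b=1&b=2&b=3&b=4\\ \hline
a=0&5&10&5&0&5\\
a=1&0&5&5&0&5\\
a=2&5&5&5&0&5\\
a=3&5&5&5&0&0\\
a=4&0&0&0&0&0
\end{array}
\]
If $\lambda=2$, then~\eqref{rec} says $a_{t+1}-2b_{t+1}\equiv b_t-2a_t$. If $\lambda=-2$, then it says $b_{t+1}-2a_{t+1}\equiv a_t-2b_t$. In both cases the terms involving $d$ telescope when we sum $\rho(a_t,b_t)$, leaving at most $3$.

Let the \emph{slack} of round $t$ be $\rho(a_t,b_t)$ plus the positive surpluses of the two moves in that round. Let $N$ be the number of diversions on the two sides during the interval. By~\eqref{sum},
\begin{equation}\label{slack}
3T\ge(\text{total slack})-5N-15.
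\end{equation}
At most four of these diversions occur in the first two or last two rounds of the interval. To each of the others we assign a round with slack at least $5$, using no round twice. Then~\eqref{slack} yields $3T\ge-35$, which completes the proof.

Consider such a diversion, on side $S$ in round $t$. By Table~\ref{moves}, the indices on $S$ satisfy $b_{t-2}\in\{3,4\}$, $a_{t-1}=4$, and $b_t=0$. By~\eqref{rec}, $a_t\equiv b_{t-1}+\lambda$.

{\bf Case 1:} $a_t\notin\{1,4\}$. Here $\rho(a_t,0)=5$, and we assign round $t$.

{\bf Case 2:} $a_t=4$. Here $b_{t-1}\equiv4-\lambda$, so $b_{t-1}\in\{1,2\}$. If $b_{t-2}=3$, then~\eqref{rec} yields $a_{t-2}=4$. The side other than $S$ thus reaches $A_1'$ or $B'$ in round $t-2$ and reaches $A_{-1}$ or $A_0$ in round $t-1$. It has surplus at least $5$ in round $t$, which we assign. If $b_{t-2}=4$, then~\eqref{rec} yields $a_{t-2}=b_{t-1}$. Round $t-2$ then has indices $(4-\lambda,4)$, where $\rho=5$, and we assign that round.

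{\bf Case 3:} $a_t=1$. Side $S$ begins round $t+1$ with shape $A_0$, and $a_{t+1}\equiv\lambda(b_{t+1}-1)$. If $a_{t+1}\in\{3,4\}$, then $S$ has surplus $5$. Otherwise $\rho(a_{t+1},b_{t+1})\ge5$ unless $\lambda=-2$ and $(a_{t+1},b_{t+1})=(1,3)$. Apart from this exception, we assign round $t+1$.

In the exception, $S$ begins round $t+2$ with shape $A_0'$, and $a_{t+2}\equiv3b_{t+2}$. If $b_{t+2}\in\{0,2,3\}$, then $S$ has surplus $5$. Otherwise the indices are $(3,1)$ or $(2,4)$, where $\rho=5$. We assign round $t+2$.

It remains to show that diversions in rounds $t$ and $t'$, with $t<t'$, receive different rounds. If $t'=t+1$, then the second diversion requires $a_t=4$ and $b_{t-1}\in\{3,4\}$, contradicting the computation in Case 2. If $t'=t+2$, then $S$ moves from $A_0$ to $B'$ in one round, which is impossible. Hence $t'\ge t+3$.

A conflict therefore requires that the first diversion be in Case 3 and that the second receive round $t'-2$, whose indices are $(4-\lambda,4)$. However, in Case 3, $b_{t+1}=4$ implies $a_{t+1}\equiv3\lambda\not\equiv4-\lambda$. Also, if round $t+2$ is assigned and $b_{t+2}=4$, then $\lambda=-2$ and $a_{t+2}=2\not\equiv4-\lambda$.
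\end{proof}

\section{Corners}\label{corners}

We now choose the modes. For a side $S$, let $\Gamma_S$ be the sum of its flows over all rounds played so far. Before each round, make $S$ forward if $\Gamma_S$ is at most the average of the largest and smallest of these four numbers. Otherwise make it backward.

\begin{lem}\label{balance}
At all times, $\Gamma_{S'}-\Gamma_S\le34$ for any two sides $S$ and $S'$.
\end{lem}
\begin{proof}
Suppose that the claim first fails after round $t$, for the sides $S$ and $S'$. Among rounds $1,\ldots,t$, let $u$ be the last in which $S$ is backward or $S'$ is forward. It exists because all sides are forward in round $1$. By the choice of modes, $\Gamma_{S'}-\Gamma_S\le34/2$ before round $u$. Every flow has absolute value at most $3$, so round $u$ increases the difference by at most $6$. By Lemmas~\ref{opp}--\ref{adj}, rounds $u+1,\ldots,t$ increase it by at most $11$ in total. Since $17+6+11=34$, this is a contradiction.
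\end{proof}

The \emph{depot} at the lower left corner is the rectangle $K=[1,37]\times[1,7]$. The depots at the other corners are its mirror images, and the four are disjoint. We argue for $K$; the same arguments apply to the others. Let $F_K$ be the net number of imagined guards that have left $K$ since the game began.

\begin{lem}\label{bounded}
At all times, $|F_K|\le16$.
\end{lem}
\begin{proof}
For $2\le X\le37$ and $2\le Y\le7$, let $F(X,Y)$ be the net number of imagined guards that have crossed out of $[1,X]\times[1,Y]$. Thus $F(X,Y)-F(2,2)$ is the decrease, since the game began, in the number of points of the pattern in $([1,X]\times[1,Y])\setminus[1,2]^2$.

Every pattern has the same number of points in $K\setminus[1,2]^2$, since this set consists of complete periods of two borders and of the lattice. Hence $F_K=F(37,7)=F(2,2)$. A pattern has at most $3+3+4$ points in $[1,6]^2\setminus[1,2]^2$, so $|F(X,Y)-F_K|\le10$ for $2\le X,Y\le6$.

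A guard leaving such a rectangle to the right moves counterclockwise for the bottom side. A guard leaving it upward moves clockwise for the left side. Apply Lemma~\ref{flux} to both sides in every round. The terms $2\tau$ cancel, and we obtain
\[
\sum_{X=2}^6\sum_{Y=2}^6F(X,Y)=5(\Gamma_{\rm bottom}-\Gamma_{\rm left}).
\]
By Lemma~\ref{balance}, the average of these $25$ terms has absolute value at most $34/5$. Thus $|F_K|<17$.
\end{proof}

The real guards will fill the depots almost completely. The vacancies record $F_K$.

\begin{defin}
The \emph{slots} of $K$ are the $32$ pairs $\{(x,1),(x,2)\}$ with $3\le x\le34$. The slots of the other depots are their mirror images. A position of the real guards is \emph{stable} if the following conditions hold.

(1) Outside the depots, the guards occupy exactly the current pattern.

(2) In each depot $K$, all vertices are occupied except for one vertex in each of $16+F_K$ slots.
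\end{defin}

\begin{thm}\label{upper}
If $m\ge14$ and $n\ge74$, then $\ed(G_{m,n})\le\FL{(m+2)(n+2)/5}+972$.
\end{thm}
\begin{proof}
The five lattices with sign $1$ partition $[0,n+1]\times[0,m+1]$. Begin with one having at most $\FL{(m+2)(n+2)/5}$ points there. Each point of the initial pattern is one of these points or stands in for one lying just outside the grid. Each depot initially needs $37\cdot7-16$ guards, so $972$ guards suffice for all four. Hence the guards can start in a stable position. We show that they can answer any attack from a stable position and reach another.

Let $v$ be attacked, and let the imagined team respond. Every real guard outside the depots copies the move of the imagined guard at its vertex. A real guard in a depot does the same if an imagined guard leaves the depot from its vertex. (When two guards would exchange places along an edge, both stay instead.) This restores (1). If $v$ is outside the depots, then $v$ is now occupied, by Lemma~\ref{answer}.

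It remains to play the local game in $K$. Call a vertex of $K$ an \emph{entrance} if a guard arrives there from outside $K$, and call it an \emph{exit} if its guard leaves $K$. Given a path of occupied vertices from an entrance to an exit, we can move every guard on it, except the last, one step along the path. This makes room at the entrance and refills the exit. We use disjoint paths of this kind, some of which start or end at slots instead.

First split $[3,37]\times\{7\}$ into seven blocks of five consecutive vertices, and let $\{37\}\times[3,7]$ be an eighth block. Consider the crossings of the top of $K$ for the first seven blocks and the crossings of its right end for the eighth. By Lemma~\ref{switch}(b), each block has no such crossing or has exactly one entrance and one exit. Join these two by a path within the block. Only two blocks intersect, at their common endpoint $(37,7)$. If both have crossings, then $(37,7)$ lies in neither lattice, by Lemma~\ref{switch}(c), and so it is on neither path. Hence the paths are disjoint.

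All other entrances and exits are among $(1,7)$, $(2,7)$, $(37,2)$, and $(37,1)$. Suppose that $\alpha$ of these four vertices are entrances and $\beta$ are exits, so $F_K$ increases by $\beta-\alpha$. If $\beta>\alpha$, then choose $\beta-\alpha$ full slots to supply one guard each. If $\alpha>\beta$, then choose $\alpha-\beta$ slots with a vacancy to receive one guard each. Such slots exist, since the new value of $16+F_K$ lies in $[0,32]$ by Lemma~\ref{bounded}. The \emph{sources} are the $\alpha$ entrances and the supplying slots. The \emph{sinks} are the $\beta$ exits and the receiving slots. There are $q$ of each, where $q=\max\{\alpha,\beta\}\le4$.

Let $R=[1,36]\times[3,6]$; all vertices of $R$ are occupied. Attach the slot in column $x$ to $(x,3)$, and attach the four vertices listed above to $R$ by the paths
\begin{gather*}
(1,7),(1,6);\qquad(2,7),(2,6);\qquad(37,2),(36,2),(36,3);\\
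(37,1),(36,1),(35,1),(35,2),(35,3).
\end{gather*}
The points of attachment lie in distinct columns of $R$. A set of fewer than $q$ vertices misses some row of $R$, the column of some source, and the column of some sink. Hence it does not separate the sources from the sinks in $R$. By Menger's Theorem, there are $q$ disjoint paths in $R$ joining the points of attachment of the sources to those of the sinks. After adding the attachments, these paths are still disjoint from each other and from the paths in the blocks.

Move the guards along all of these paths. In a supplying slot, the guard at $(x,2)$ moves up. In a receiving slot, the guard already there takes $(x,1)$ and the new guard takes $(x,2)$. Finally, if $v\in K$, then $v$ is the vacancy in some slot. If that slot receives a guard, then $v$ is filled. Otherwise its guard has not yet been used and moves to $v$.

Each guard has moved at most once, the guards occupy distinct vertices including $v$, and (2) holds again.
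\end{proof}

\begin{cor}\label{main}
If $m,n\ge16$, then $\gamma(G_{m,n})\le\ed(G_{m,n})\le\gamma(G_{m,n})+1200$.
\end{cor}
\begin{proof}
By symmetry, assume $m\le n$. If $n\ge74$, then Theorem~\ref{upper} and~\eqref{dom} bound the difference by $976$. Otherwise~\eqref{dom} yields $\gamma(G_{m,n})\le1121$, and we use $\ed(G_{m,n})\le2\gamma(G_{m,n})$.
\end{proof}

\end{document}
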